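\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\val}{val}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\ffrm}{\mathfrak{m}}

\title{Families of Galois-invariant cusp forms over\\ non-soluble number fields}
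\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that a polarized, Galois-invariant cohomological cusp form of small slope, over any totally imaginary Galois extension of a totally real field, moves in a $p$-adic family of the dimension predicted by Langlands descent. We apply this to deform dihedral forms into non-dihedral ones.
\end{abstract}
\tableofcontents

\section{Introduction}

In this paper we construct cohomological cusp forms over number fields where neither Galois representations nor soluble base change are available. Automorphy theorems often start from a dihedral form, which exists by automorphic induction, and move away from it through congruences. Thorne \cite{Tho16} does this over totally real fields, using congruences modulo high powers of $p$ in the cohomology of Shimura curves. There has since been much progress over totally real and CM fields; see for example \cite{CN,OAI,Tho26}.

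Over a general number field $L$ the dihedral forms are still there, but it is hard to move away from them. A cusp form always lies on an eigenvariety, yet when $L$ has complex places the other points of that eigenvariety are expected to be classical only rarely \cite{CM,APS}. Functoriality predicts an exception. If $L$ is Galois over a totally real field $F$, then a form invariant under $\Gal(L/F)$ should come from $F$, up to twist. It should therefore inherit the families that exist over $F$. Descent is a theorem for cyclic extensions; for the non-soluble problem, see \cite{Get}. We prove the prediction about families directly, with no condition on the Galois group.

Let $L$ be totally imaginary, let $G=\Res_{L/\bbQ}\PGL_n$, and let $\theta$ be the pinned inverse transpose. Call a subgroup $\Gamma\subset\Aut(L)\times\{1,\theta\}$ \emph{odd} if, for every embedding $\tau:L\hookrightarrow\bbC$, it contains an element $(c_\tau,\theta)$ with $\tau\circ c_\tau=\overline\tau$.

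\begin{theorem}[Theorem \ref{thm_main}]\label{thm_intro_main}
Let $\Gamma$ be odd, let $p$ be a prime which splits completely in $L$, and let $\Pi$ be a cohomological cuspidal automorphic representation of $\PGL_n(\bbA_L)$. Suppose that:
\begin{enumerate}
\item $\Pi$ is invariant under $\Gamma$;
\item $\Pi$ has a $\Gamma$-invariant refinement at $p$ which is simple and of small slope.
\end{enumerate}
Then $\Pi$ lies in a $p$-adic analytic family of Hecke eigensystems over a neighbourhood of its weight in the full space of $\Gamma$-invariant weights. At a Zariski dense set of weights, the family specializes to $\Gamma$-invariant cuspidal automorphic representations of the same tame level.
\end{theorem}

(The terms in the second condition are defined in \S\ref{sec_notation}.) There are two basic examples, in which $L/F$ is Galois and $F$ is totally real.
\begin{itemize}
\item Take $\Gamma=\Gal(L/F)\times\{1,\theta\}$. Then $\Pi$ is self-dual and Galois-invariant, and the family has dimension $\lfloor n/2\rfloor[F:\bbQ]$. For $n=2$ self-duality is automatic.
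\item Suppose that $L$ contains a quadratic CM extension $M/F$. Take $\Gamma\cong\Gal(L/F)$, with the elements outside $\Gal(L/M)$ paired with $\theta$. The family has dimension $(n-1)[F:\bbQ]$.
\end{itemize}
These are the dimensions of weight space for the symplectic, orthogonal or projective unitary groups over $F$ from which $\Pi$ should arise. Starting from a dihedral form, we obtain the following.

\begin{theorem}[Theorem \ref{thm_dihedral}]\label{thm_intro_dihedral}
Let $L/\bbQ$ be a totally imaginary Galois extension. Let $f$ be a newform of even weight and trivial character, with complex multiplication by a field $M\not\subset L$. Let $p$ be a prime, not dividing the level of $f$, which splits completely in $L$ and is inert in $M$. Then there is a level $U$, hyperspecial at $p$, with the following property. For all $m,N\geq1$, there are infinitely many parallel weights in which $\PGL_2(\bbA_L)$ has at least $m$ cuspidal automorphic representations of level $U$ that are non-dihedral, invariant under $\Gal(L/\bbQ)$, and congruent modulo $p^N$ to the base change of $f$.
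\end{theorem}

These results fall short of an automorphy theorem over $L$. We do not attach Galois representations to the forms we construct, and we do not prove that they are base changes. In particular, we prove no new case of the modularity of elliptic curves.

\paragraph*{Methods.} The closest earlier result is due to Xiang \cite{Xia}, who treats a single automorphism of Cartan type by means of its Lefschetz number, following Urban \cite{Urb}. A trace of this kind cannot prove Theorem \ref{thm_intro_main}. Already for $n=2$, every element of $\Gamma$ has Lefschetz number zero on the cohomology of $\Pi$, unless $L$ is CM. The general lower bound for the dimension of an eigenvariety \cite{Han} does not suffice either. It allows $(n-1)[L:\bbQ]/2$ equations on weight space, which is at least the dimension of the space of invariant weights.

We use the action of the whole group $\Gamma$, in two degrees only. Let $t$ be the highest degree in which $\Pi$ has cohomology. Multiplicity one and Nakayama's lemma give good control of the overconvergent cohomology in degree $t$. We take this step from the work of Barrera Salazar, Dimitrov and Williams \cite{BW21a,BDW}. There the absence of torsion is then deduced from a known family, or from the non-vanishing of an $L$-value.

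Here we observe that torsion would give a $\Gamma$-equivariant and Hecke-equivariant surjection from the classical cohomology in degree $t-1$ to that in degree $t$. The former has one summand for each complex place. The complex conjugation at that place acts on the summand with the wrong sign, so no such surjection exists. The local sign is the one behind Labesse's computation of twisted Lefschetz numbers \cite{Lab}. What is new is that a different element of $\Gamma$ may be used at each place. Theorem \ref{thm_intro_dihedral} then follows by changing refinements repeatedly, as in the infinite fern of Gouv\^ea and Mazur \cite{GM}.

\paragraph*{Structure of this paper.} Section \ref{sec_notation} fixes notation, and \S\ref{sec_algebra} contains a criterion for freeness. In \S\ref{sec_classical} we determine the action of complex conjugations on cuspidal cohomology. In \S\ref{sec_overconvergent} we recall overconvergent cohomology and prove that it is free in the top degree. The two theorems are deduced in \S\ref{sec_main}.

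\section{Notation and normalizations}\label{sec_notation}

We fix $n\geq2$ and a totally imaginary number field $L$, and put $G=\Res_{L/\bbQ}\PGL_n$. Let $J$ be the antidiagonal matrix with alternating entries $\pm1$, and put $\theta(g)=J\,{}^tg^{-1}J^{-1}$. We regard $\{1,\theta\}$ as a group of order two, which acts trivially if $n=2$. Then $\Aut(L)\times\{1,\theta\}$ acts on $G$, preserving the upper triangular Borel subgroup and the diagonal torus $T$. We fix an odd subgroup $\Gamma$.

We also fix a prime $p$ which splits completely in $L$, and an isomorphism $\overline{\bbQ}_p\cong\bbC$. The group $G$ is split over $\bbQ_p$. Its set $\Delta$ of simple roots is permuted by $\Gamma$. The letter $E$ denotes a sufficiently large finite extension of $\bbQ_p$.

For a dominant algebraic weight $\lambda$, let $V_\lambda$ be the irreducible representation of highest weight $\lambda$. Put $K_\infty=\prod_{w|\infty}\mathrm{PU}(n)$, and let $\frg$ be the complexified Lie algebra of $G(\mathbb{R})$. A cuspidal automorphic representation $\Pi$ is \emph{cohomological of weight $\lambda$} if $H^*(\frg,K_\infty;\Pi_\infty\otimes V_\lambda^\vee)\neq0$. It is \emph{$\Gamma$-invariant} if $\Pi\circ\gamma\cong\Pi$ for all $\gamma\in\Gamma$. In that case $\lambda$ is $\Gamma$-invariant, since it is determined by the infinitesimal character.

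A \emph{tame level} is a neat principal congruence subgroup $U^p\subset G(\bbA^{p,\infty})$ whose level is a rational integer prime to $p$. Write $S$ for the set of prime factors of this integer, and $I\subset G(\bbZ_p)$ for the standard Iwahori subgroup. The groups $U^p$, $I$ and $K_\infty$ are $\Gamma$-stable, so $\Gamma$ acts on
\[ Y=G(\bbQ)\backslash G(\bbA)/U^pIK_\infty. \]

For $a\in\Delta$, let $\mathbf{U}_a$ be the Hecke operator at $p$ attached to the fundamental coweight dual to $a$. In weight $\lambda$ we give it the usual integral normalization, which is the one that interpolates $p$-adically \cite{BW21b}. Let $\bbT$ be the commutative $E$-algebra generated by the $\mathbf{U}_a$ and the spherical Hecke operators at the places not above $S\cup\{p\}$. Let $\cH$ be the Hecke algebra over $E$ of $\prod_{\ell\in S}G(\bbQ_\ell)$ with respect to $\prod_{\ell\in S}U_\ell$. The group $\Gamma$ acts on both algebras, and we write
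\[ R=\cH\rtimes\Gamma \]
for the skew group algebra.

A \emph{refinement} of $\Pi$ is a system $\alpha=(\alpha_a)_{a\in\Delta}$ of eigenvalues of the normalized operators $\mathbf{U}_a$ on $\Pi_p^I$. It is \emph{simple} if its generalized eigenspace is a line. It has \emph{small slope} if
\[ \val_p(\alpha_a)<\langle\lambda,a^\vee\rangle+1\quad\text{for every }a\in\Delta. \]

We spell this out for $n=2$. The simple roots correspond to the places $v|p$. \emph{Parallel weight $k$} means that $\langle\lambda,a^\vee\rangle=k-2$ for all $a$; here $k\geq2$ is even. Small slope then means $\val_p(\alpha_v)<k-1$. If $\Pi_v$ is unramified, the two eigenvalues of $\mathbf{U}_v$ have product $p^{k-1}$. If $\Pi_v$ is ramified and has an Iwahori-fixed vector, it is an unramified twist of the Steinberg representation, and $\alpha_v^2=p^{k-2}$.

Finally, $\cW$ is the rigid space over $E$ of continuous characters of $T(\bbZ_p)$. The fixed locus $\cW^\Gamma$ is smooth, and its dimension is the number of orbits of $\Gamma$ on $\Delta$.

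\section{A result on modules with simple reduction}\label{sec_algebra}

\begin{lemma}\label{lem_free}
Let $M$ be a finitely generated $E[[u]]$-module with a commuting $E$-linear action of an $E$-algebra $R$. Suppose that $M/uM$ is a simple $R$-module. Then either $M$ is free over $E[[u]]$, or $M[u]\cong M/uM$ as $R$-modules.
\end{lemma}
\begin{proof}
Suppose that the torsion submodule $M'$ is non-zero. It is $R$-stable. Since $M/M'$ is free, $M'/uM'$ is a non-zero submodule of $M/uM$, hence all of it. By Nakayama's lemma $M=M'$, so $M$ has finite length.

Let $e\geq1$ be minimal with $u^eM=0$. Multiplication by $u^{e-1}$ gives a non-zero $R$-linear map $M/uM\to M[u]$, which is injective by simplicity. The kernel and cokernel of $u$ on $M$ have the same dimension over $E$, so this map is an isomorphism.
\end{proof}

\section{Cuspidal cohomology}\label{sec_classical}

\subsection{One complex place}

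In this subsection $K=\mathrm{PU}(n)$, and $\frg_0=\mathfrak{k}\oplus\frp$ is the complexified Cartan decomposition for the real group $\PGL_n(\bbC)$. Let $W$ be the irreducible algebraic representation of $\PGL_n$ of highest weight $\mu$. Put $V=W\otimes\overline{W}^\vee$, so that $V|_K\cong W\otimes W$. Let $\rho$ be half the sum of the positive roots. Let $\pi$ be the unitary principal series induced from the character of the diagonal torus which is $2\mu+2\rho$ on its maximal compact subgroup and trivial on the positive real diagonal matrices. Put
\[ b=n(n-1)/2,\qquad t_0=b+n-1. \]

\begin{lemma}\label{lem_sign}
The space $H^j=H^j(\frg_0,K;\pi\otimes V^\vee)$ has dimension $\binom{n-1}{j-b}$. Choose automorphisms of $\pi$ and of $V$ which intertwine each with its twist by $g\mapsto\theta(\overline g)$. Then there is a constant $e\neq0$ such that, for every $j$, the induced automorphism of $H^j$ is the scalar $(-1)^je$.
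\end{lemma}
\begin{proof}
The matrix $J$ defines an element of $K$, and $K$ acts trivially on relative Lie algebra cohomology. We may therefore replace $g\mapsto\theta(\overline g)$ by the Cartan involution $g\mapsto{}^t\overline g^{-1}$. This fixes $K$ pointwise and acts by $-1$ on $\frp$. The chosen automorphisms of $\pi$ and $V$ now commute with $K$.

The representation $\pi$ is unitary and has the infinitesimal character of $V$. By \cite[II.3.1]{BoW},
\[ H^j=\Hom_K(\textstyle\bigwedge^j\frp\otimes V,\pi). \]
As a representation of $K$, the space $\frp$ is $\mathfrak{sl}_n$. Thus every weight of $\bigwedge^j\frp$ is at most $2\rho$, and the weight $2\rho$ has multiplicity $\binom{n-1}{j-b}$. Every weight of $V|_K$ is at most $2\mu$, and the weight space $V_{2\mu}$ is a line.

By Frobenius reciprocity, every $K$-type of $\pi$ contains the weight $2\mu+2\rho$, and the $K$-type with this highest weight occurs exactly once. It is therefore the only $K$-type that $\pi$ can share with $\bigwedge^j\frp\otimes V$. Let $\ell\subset\pi$ be its highest weight line. Restriction to highest weight spaces gives
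\[ H^j=\Hom\big((\textstyle\bigwedge^j\frp)_{2\rho}\otimes V_{2\mu},\,\ell\big). \]
This proves the dimension formula. The Cartan involution acts by $(-1)^j$ on $\bigwedge^j\frp$, and the chosen automorphisms act on the lines $V_{2\mu}$ and $\ell$ by scalars independent of $j$.
\end{proof}

\subsection{The top two degrees}

From now until \S\ref{sec_application}, we fix the following data:
\begin{itemize}
\item a $\Gamma$-invariant cuspidal automorphic representation $\Pi$ of $G(\bbA)$, cohomological of weight $\lambda$;
\item a tame level $U^p$ with $\Pi^{U^p}\neq0$;
\item a $\Gamma$-invariant refinement $\alpha$ of $\Pi$ which is simple and of small slope.
\end{itemize}
Let $\ffrm\subset\bbT$ be the corresponding maximal ideal. It is $\Gamma$-stable, and we may assume that its residue field is $E$. Put $t=t_0[L:\bbQ]/2$.

Realize $V_\lambda$ as a space of algebraic functions on $G$. Then $\Gamma$ acts on it by precomposition, compatibly with its action on $G$. The cohomology groups $H^i_?(Y,V_\lambda^\vee)_\ffrm$ thereby become $R$-modules. Here and below, $?$ stands for compact support $c$, for no support condition, or for the boundary $\partial$ of the Borel--Serre compactification.

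\begin{proposition}\label{prop_classical}
Write $H^i=H^i_c(Y,V_\lambda^\vee)_\ffrm$.
\begin{enumerate}
\item We have $H^*_\partial(Y,V_\lambda^\vee)_\ffrm=0$.
\item We have $H^i=0$ for $i>t$, and $H^t$ is an absolutely simple $\cH$-module.
\item We have $\Hom_R(H^{t-1},H^t)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We extend scalars to $\bbC$. The eigensystems in boundary cohomology, and in the Eisenstein part of $H^*(Y,V_\lambda^\vee)$, are those of representations induced from cuspidal representations of proper Levi subgroups \cite{FS}. None of these agrees with $\Pi$ at almost all places \cite{JS}. This proves the first part. Together with multiplicity one and strong multiplicity one, it also gives
\[ H^*\cong P\otimes\bigotimes_{w|\infty}H_w^*,\qquad H^*_w=H^*(\frg_w,K_w;\Pi_w\otimes V_w^\vee), \]
where $P=((\Pi^\infty)^{U^pI})_\ffrm$ and $V_\lambda=\bigotimes_wV_w$. The group $\Gamma$ acts on cusp forms by precomposition and preserves the space of $\Pi$. This action induces the action of $\Gamma$ on $H^*$.

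Since $\alpha$ is simple, $P$ is a simple $\cH$-module. By \cite[Lemmes 3.14 and 4.9]{Clo}, each pair $(\Pi_w,V_w)$ has the form $(\pi,V)$ considered in Lemma \ref{lem_sign}. In particular, $H_w^*$ vanishes above degree $t_0$ and is a line in that degree. This proves the second part.

For the third, fix a place $w|\infty$ and put $Q_w=P\otimes\bigotimes_{w'\neq w}H^{t_0}_{w'}$. This is a simple $\cH$-module, and
\[ H^t=H_w^{t_0}\otimes Q_w,\qquad H^{t-1}=\bigoplus_{w'|\infty}H_{w'}^{t_0-1}\otimes Q_{w'}. \]
Let $\phi:H^{t-1}\to H^t$ be $R$-linear. By Schur's lemma, its restriction to the summand indexed by $w$ is $\psi\otimes1$ for some linear map $\psi:H_w^{t_0-1}\to H_w^{t_0}$.

Choose an embedding $\tau$ inducing $w$, and let $\gamma=(c_\tau,\theta)\in\Gamma$. This element preserves both $\PGL_n(L_w)$, on which it acts by $g\mapsto\theta(\overline g)$, and the product of the remaining local factors. By Schur's lemma again, its actions on $\Pi$ and on $V_\lambda$ are tensor products of an operator at $w$ and an operator away from $w$. Lemma \ref{lem_sign} now provides a scalar $e\neq0$ and an automorphism $\gamma'$ of $Q_w$ such that
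\[ \gamma=e\otimes\gamma'\ \text{ on }H_w^{t_0}\otimes Q_w,\qquad \gamma=-e\otimes\gamma'\ \text{ on }H_w^{t_0-1}\otimes Q_w. \]
The relation $\gamma\phi=\phi\gamma$ gives $e\psi\otimes\gamma'=-e\psi\otimes\gamma'$, so $\psi=0$. Since $w$ was arbitrary, $\phi=0$.
\end{proof}

\section{Overconvergent cohomology}\label{sec_overconvergent}

\subsection{Recollections}

For an affinoid $\Sigma\subset\cW$, let $\cD_\Sigma$ be the module of locally analytic distributions on $I$ of weight $\Sigma$, as in \cite{Urb,Han,BW21b}. For a dominant algebraic weight $\lambda'$ there is a surjection $\cD_{\lambda'}\to V_{\lambda'}^\vee$, dual to the restriction of algebraic functions from $G$ to $I$. Slopes are taken with respect to $\mathbf{U}=\prod_{a\in\Delta}\mathbf{U}_a$. We fix $h\geq\sum_a\val_p(\alpha_a)$, and use two standard results.

\begin{theorem}[{\cite[\S3.1 and Theorem 3.3.1]{Han}}]\label{thm_slope}
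Let $\Omega\subset\cW^\Gamma$ be a sufficiently small closed polydisc about $\lambda$. For each Zariski closed $\Sigma\subset\Omega$, the groups $H^i_?(Y,\cD_\Sigma)$ have slope $\leq h$ decompositions, and $H^i_?(Y,\cD_\Sigma)^{\leq h}$ is a finite $\cO(\Sigma)$-module. There is a Hecke-equivariant spectral sequence
\[ \Tor^{\cO(\Omega)}_{-i}\big(H^j_?(Y,\cD_\Omega)^{\leq h},\cO(\Sigma)\big)\Longrightarrow H^{i+j}_?(Y,\cD_\Sigma)^{\leq h}. \]
The formation of these modules commutes with shrinking $\Omega$.
\end{theorem}

Indeed, over a neighbourhood of $\lambda$ in $\cW$, the slope $\leq h$ part is computed by a bounded complex of finite projective modules, compatibly with base change. We restrict this complex to $\cW^\Gamma$.

\begin{theorem}[{\cite[Theorem 4.4]{BW21b}}]\label{thm_control}
Let $\lambda'$ be a dominant algebraic weight. Let $\ffrm'\subset\bbT$ be the maximal ideal of an eigensystem whose $\mathbf{U}_a$-eigenvalue has valuation less than $\langle\lambda',a^\vee\rangle+1$, for each $a\in\Delta$. Then
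\[ H^*_?(Y,\cD_{\lambda'})_{\ffrm'}\longrightarrow H^*_?(Y,V_{\lambda'}^\vee)_{\ffrm'} \]
is an isomorphism, where the subscripts denote generalized eigenspaces.
\end{theorem}

The reference states this for compact supports, but the reason for it concerns only the coefficients. By \cite[\S3.3]{Urb}, the kernel of $\cD_{\lambda'}\to V_{\lambda'}^\vee$ has a finite resolution by sums of modules $\cD_{x\cdot\lambda'}$, for non-trivial elements $x$ of the Weyl group. If the reflection in $a$ occurs in a reduced expression for $x$, then the slopes of $\mathbf{U}_a$ on the corresponding term are at least $\langle\lambda',a^\vee\rangle+1$. Thus the result holds with each of the three support conditions.

If $\Sigma\subset\cW^\Gamma$, then $\Gamma$ acts $\cO(\Sigma)$-linearly on $\cD_\Sigma$, through its action on $I$. The specialization maps, and the map $\cD_\lambda\to V_\lambda^\vee$, are $\Gamma$-equivariant. On cohomology we have $\gamma X\gamma^{-1}=\gamma(X)$ for every Hecke operator $X$. In particular $\Gamma$ commutes with $\mathbf{U}$, and so preserves the slope decompositions.

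\subsection{Freeness}

Let $\Omega$ be as in Theorem \ref{thm_slope}, with coordinates $u_1,\dots,u_r$ centred at $\lambda$, and put $A=E[[u_1,\dots,u_r]]$. Let $\Sigma\subset\Omega$ be Zariski closed and contain $\lambda$. The completion at $\lambda$ of $H^i_?(Y,\cD_\Sigma)^{\leq h}$ is a finite $A$-module, and is the direct sum of its localizations at finitely many maximal ideals of $\bbT$. Write $M^i_?(\Sigma)$ for the summand belonging to $\ffrm$. It carries an $A$-linear action of $R$, because $\ffrm$ is $\Gamma$-stable. By Theorem \ref{thm_control},
\[ M^i_?(\{\lambda\})=H^i_?(Y,V_\lambda^\vee)_\ffrm. \]
We keep the notation $H^i$ of Proposition \ref{prop_classical}, and put $d=\dim_EH^t$.

\begin{proposition}\label{prop_free}
We have $M^*_\partial(\Omega)=0$. The $A$-module $M^t_c(\Omega)$ is free of rank $d$, and the map $A\otimes_E\cH\to\End_A(M^t_c(\Omega))$ is surjective.
\end{proposition}
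\begin{proof}
Suppose that $j$ is maximal with $M^j_?(\Omega)\neq0$. The spectral sequence gives $M^j_?(\{\lambda\})=M^j_?(\Omega)\otimes_AE$, which is non-zero by Nakayama's lemma. It follows from Proposition \ref{prop_classical} that $M^*_\partial(\Omega)=0$, and that $M^j_c(\Omega)=0$ for $j>t$. A second use of the spectral sequence then gives
\begin{equation}\label{eqn_top}
M^t_c(\Sigma)=M^t_c(\Omega)\otimes_{\cO(\Omega)}\cO(\Sigma)
\end{equation}
for every $\Sigma$ as above.

Let $\Sigma$ be the intersection of $\Omega$ with an $E$-rational line through $\lambda$, and let $u$ be a coordinate on it which vanishes at $\lambda$. The sequence
\[ 0\longrightarrow\cD_\Sigma\xrightarrow{\ u\ }\cD_\Sigma\longrightarrow\cD_\lambda\longrightarrow0 \]
is exact and $\Gamma$-equivariant. Put $M=M^t_c(\Sigma)$. The long exact sequence, together with \eqref{eqn_top}, gives an exact sequence of $R$-modules
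\[ H^{t-1}\longrightarrow M\xrightarrow{\ u\ }M\longrightarrow H^t\longrightarrow0. \]
Thus $M/uM\cong H^t$ is simple, and $M[u]$ is a quotient of $H^{t-1}$. If $M$ were not free over $E[[u]]$, Lemma \ref{lem_free} would give an $R$-linear surjection $H^{t-1}\to H^t$. This is excluded by Proposition \ref{prop_classical}. So $M$ is free of rank $d$.

By \eqref{eqn_top} and Nakayama's lemma, there is a surjection $A^d\to M^t_c(\Omega)$. We have just shown that it becomes an isomorphism on every $E$-rational line through $\lambda$. An element of its kernel is therefore a vector of power series which vanish on all such lines. The field $E$ is infinite, so each homogeneous part of such a series is zero. Hence $M^t_c(\Omega)$ is free of rank $d$.

Finally, $\cH\to\End_E(H^t)$ is surjective because $H^t$ is absolutely simple. The last assertion follows by Nakayama's lemma.
\end{proof}

\section{Deduction of the main theorem}\label{sec_main}

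\subsection{The main theorem}

For a homomorphism $\Theta:\bbT\to\cO(\Omega)$ and a point $\lambda'\in\Omega$, we write $\Theta_{\lambda'}$ for the specialization at $\lambda'$.

\begin{theorem}\label{thm_main}
Let $\Gamma$ be odd, and let $p$ split completely in $L$. Let $\Pi$ be a $\Gamma$-invariant cuspidal automorphic representation of $\PGL_n(\bbA_L)$, cohomological of weight $\lambda$, with $\Pi^{U^p}\neq0$. Let $\alpha$ be a $\Gamma$-invariant refinement of $\Pi$ which is simple and of small slope. Then there exist a closed polydisc $\Omega$, which is a neighbourhood of $\lambda$ in $\cW^\Gamma$, and a $\Gamma$-invariant homomorphism $\Theta:\bbT\to\cO(\Omega)$ with the following properties.
\begin{enumerate}
\item $\Theta_\lambda$ is the eigensystem of $(\Pi,\alpha)$.
\item For each $a\in\Delta$, the function $\Theta(\mathbf{U}_a)$ has constant valuation on $\Omega$.
\item Let $\lambda'\in\Omega$ be an algebraic weight with $\langle\lambda',a^\vee\rangle>\langle\lambda,a^\vee\rangle$ for all $a\in\Delta$. Then $\Theta_{\lambda'}$ is the eigensystem of a pair $(\Pi',\alpha')$. Here $\Pi'$ is a $\Gamma$-invariant cuspidal automorphic representation of weight $\lambda'$ with $(\Pi')^{U^p}\neq0$, and $\alpha'$ is a $\Gamma$-invariant refinement.
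\end{enumerate}
The weights in (3) are Zariski dense in $\Omega$ and accumulate at $\lambda$.
\end{theorem}
\begin{proof}
Take $\Omega$ as in \S\ref{sec_overconvergent}. The image of $\cO(\Omega)\otimes\bbT$ in the endomorphisms of $\bigoplus_{i,?}H^i_?(Y,\cD_\Omega)^{\leq h}$ is a finite $\cO(\Omega)$-algebra. The rigid analytic local ring of $\Omega$ at $\lambda$ is Henselian. After shrinking $\Omega$, we can therefore find an idempotent in this algebra which separates the point $\ffrm$ from the other points above $\lambda$. It cuts out direct summands $\mathcal{M}^i_?$ whose completions at $\lambda$ are the modules $M^i_?(\Omega)$. These summands are stable under $\cH$. They are also stable under $\Gamma$, since $\Omega$ is connected and the idempotent is unique near $\lambda$, after a further shrinking if need be.

By Proposition \ref{prop_free}, we may shrink $\Omega$ so that the following hold:
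\begin{itemize}
\item $\mathcal{M}^*_\partial=0$;
\item $\mathcal{M}^t_c$ is free of rank $d\geq1$;
\item $\cO(\Omega)\otimes\cH$ surjects onto $\End_{\cO(\Omega)}(\mathcal{M}^t_c)$.
\end{itemize}
The algebra $\bbT$ commutes with $\cH$, so it acts on $\mathcal{M}^t_c$ by scalars. This defines $\Theta$, and (1) holds. The action of $\Gamma$ is $\cO(\Omega)$-linear, so the relation $\gamma X\gamma^{-1}=\gamma(X)$ gives $\Theta(\gamma(X))=\Theta(X)$. The functions $\Theta(\mathbf{U}_a)$ do not vanish at $\lambda$, and one more shrinking gives (2).

Let $\lambda'$ be as in (3), and let $\ffrm'=\ker\Theta_{\lambda'}$. The point $(\lambda',\ffrm')$ lies in the support of $\mathcal{M}^t_c$. Applying the spectral sequence of Theorem \ref{thm_slope} in the highest degree which is non-zero at this point, we find $H^*_c(Y,\cD_{\lambda'})_{\ffrm'}\neq0$. The same spectral sequence gives $H^*_\partial(Y,\cD_{\lambda'})_{\ffrm'}=0$. By (2), Theorem \ref{thm_control} applies to $\ffrm'$. We conclude that
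\[ H^*_c(Y,V_{\lambda'}^\vee)_{\ffrm'}\xrightarrow{\ \sim\ }H^*(Y,V_{\lambda'}^\vee)_{\ffrm'}\neq0. \]
Thus $\ffrm'$ occurs in interior cohomology. The weight $\lambda'$ is regular, so interior cohomology equals cuspidal cohomology \cite{LS}. This produces $(\Pi',\alpha')$. Both are $\Gamma$-invariant, by the invariance of $\Theta$ and strong multiplicity one.

Finally, for all large $j$ the weights in (3) include $\lambda+(p-1)p^j\nu$, for every $\Gamma$-invariant regular dominant algebraic weight $\nu$. These weights $\nu$ are the points of a lattice in a non-empty open cone in the space of invariant weights. This gives the last assertion.
\end{proof}

\subsection{Application to dihedral forms}\label{sec_application}

We now take $n=2$. A cuspidal representation is \emph{dihedral} if it is automorphically induced from a Hecke character of a quadratic extension of $L$. Two cohomological representations of tame level $U^p$ are \emph{congruent modulo $p^N$} if the eigenvalues of the standard Hecke operators $T_v$ agree modulo $p^N\overline{\bbZ}_p$, for all $v$ not above $S\cup\{p\}$.

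Let $f$ be a newform of even weight $k_0\geq2$ and trivial character, induced from a Hecke character $\psi$ of an imaginary quadratic field $M\not\subset L$. Its base change $\Pi_0$ to $L$ exists for any $L$: it is the automorphic induction of $\psi\circ\mathrm{N}_{LM/M}$, in the unitary normalization. The infinity type of this character shows that $\Pi_0$ is cuspidal and cohomological of parallel weight $k_0$.

\begin{theorem}\label{thm_dihedral}
Let $L/\bbQ$ be a totally imaginary Galois extension, and let $f$, $M$ and $\Pi_0$ be as above. Let $p$ be a prime, not dividing the level of $f$, which splits completely in $L$ and is inert in $M$. Choose a tame level with $\Pi_0^{U^p}\neq0$, and put $U=U^pG(\bbZ_p)$. Let $m,N\geq1$. Then for infinitely many $k$ there are at least $m$ cuspidal automorphic representations $\Pi$ of $\PGL_2(\bbA_L)$, of parallel weight $k$, such that:
\begin{enumerate}
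\item $\Pi^U\neq0$, and $\Pi$ is invariant under $\Gal(L/\bbQ)$;
\item $\Pi$ is not dihedral;
\item $\Pi$ is congruent to $\Pi_0$ modulo $p^N$.
\end{enumerate}
\end{theorem}
There are infinitely many such primes $p$, by the Chebotarev density theorem.
\begin{proof}
The group $\Gamma=\Gal(L/\bbQ)\times\{1,\theta\}$ is odd. It acts transitively on the places above $p$. So $\cW^\Gamma$ is a curve, and an invariant refinement is a single number, whose valuation we call its slope. We begin with two observations.

\emph{Half-integral slopes.} Let $\Pi$ have parallel weight $k$ and an invariant refinement of slope $s\in\frac12+\bbZ$, with $2s\neq k-1$. We claim that $\Pi$ is unramified above $p$ and is not dihedral. A twist of the Steinberg representation has slope $(k-2)/2\in\bbZ$, so $\Pi_v$ is unramified for $v|p$. Suppose that $\Pi$ is induced from a quadratic extension $L'/L$. Then $\Pi_v$ is isomorphic to its twist by the associated quadratic character, so $v$ is unramified in $L'$. If $v$ is inert, the two eigenvalues of $\mathbf{U}_v$ are negatives of each other, and $2s=k-1$. If $v$ splits, they are values of an algebraic Hecke character at uniformizers of places with completion $\bbQ_p$, and $s\in\bbZ$. Both cases are excluded, which proves the claim.

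\emph{Congruences.} In Theorem \ref{thm_main}, the functions $\Theta(T_v)$ are bounded by $1$ on $\Omega$, because the operators $T_v$ preserve the integral structure on the distribution modules. After multiplying the radius of $\Omega$ by $p^{-N}$, we may therefore assume that all the classical members of the family are congruent modulo $p^N$.

We now construct discs $\Omega_0\supset\Omega_1\supset\cdots$ in $\cW^\Gamma$ and families $\Theta^j$ over $\Omega_j$, each provided by Theorem \ref{thm_main} in tame level $U^p$. They will have slopes
\[ 0<s_0<s_1<\cdots,\qquad s_j\in\tfrac12+\bbZ, \]
and all their classical members will be congruent to $\Pi_0$ modulo $p^N$.

The representation $\Pi_0$ is $\Gamma$-invariant by strong multiplicity one. Since $p$ is inert in $M$, the eigenvalues of $\mathbf{U}_v$ on $\Pi_{0,v}$ are $\pm\sqrt{-p^{k_0-1}}$ for every $v|p$. Choose the same sign at every place. This gives a simple invariant refinement of slope $s_0=(k_0-1)/2<k_0-1$. Theorem \ref{thm_main} and the second observation give $\Omega_0$ and $\Theta^0$.

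Suppose that $\Omega_j$ and $\Theta^j$ have been constructed. Choose a parallel weight $k\in\Omega_j$ which is so large that Theorem \ref{thm_main}(3) applies and $k-1>2s_j$. We obtain a pair $(\Pi,\alpha)$, and $\Pi$ is unramified above $p$ by the first observation. The other eigenvalue $p^{k-1}/\alpha$ defines a second invariant refinement of $\Pi$, of slope
\[ s_{j+1}=k-1-s_j. \]
This refinement is simple because $s_{j+1}>s_j$, and it has small slope because $s_j>0$. Apply Theorem \ref{thm_main} to it, and shrink the resulting disc so that it lies in $\Omega_j$ and the second observation applies. This gives $\Omega_{j+1}$ and $\Theta^{j+1}$.

To finish, let $k\in\Omega_{m-1}$ be any sufficiently large parallel weight; in particular $k-1>2s_{m-1}$. There are infinitely many such $k$. The families $\Theta^0,\dots,\Theta^{m-1}$ specialize at $k$ to representations satisfying (1), (2) and (3). For the specialization of $\Theta^j$, the smaller of the two slopes at a place above $p$ is $s_j$. These $m$ representations are therefore distinct.
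\end{proof}

\begin{thebibliography}{BW21b}
\bibitem[APS]{APS} A. Ash, D. Pollack and G. Stevens, \emph{Rigidity of $p$-adic cohomology classes of congruence subgroups of $\GL(n,\bbZ)$}, Proc. London Math. Soc. 96 (2008).
\bibitem[BDW]{BDW} D. Barrera Salazar, M. Dimitrov and C. Williams, \emph{On $p$-adic $L$-functions for $\GL_{2n}$ in finite slope Shalika families}, arXiv:2103.10907.
\bibitem[BW21a]{BW21a} D. Barrera Salazar and C. Williams, \emph{Families of Bianchi modular symbols: critical base-change $p$-adic $L$-functions and $p$-adic Artin formalism}, Selecta Math. 27 (2021).
\bibitem[BW21b]{BW21b} D. Barrera Salazar and C. Williams, \emph{Parabolic eigenvarieties via overconvergent cohomology}, Math. Z. 299 (2021).
\bibitem[BoW]{BoW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, second edition, Amer. Math. Soc., 2000.
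\bibitem[CM]{CM} F. Calegari and B. Mazur, \emph{Nearly ordinary Galois deformations over arbitrary number fields}, J. Inst. Math. Jussieu 8 (2009).
\bibitem[CN]{CN} A. Caraiani and J. Newton, \emph{On the modularity of elliptic curves over imaginary quadratic fields}, arXiv:2301.10509.
\bibitem[Clo]{Clo} L. Clozel, \emph{Motifs et formes automorphes: applications du principe de fonctorialit\'e}, in Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press, 1990.
\bibitem[FS]{FS} J. Franke and J. Schwermer, \emph{A decomposition of spaces of automorphic forms, and the Eisenstein cohomology of arithmetic groups}, Math. Ann. 311 (1998).
\bibitem[Get]{Get} J. R. Getz, \emph{An approach to nonsolvable base change and descent}, J. Ramanujan Math. Soc. 27 (2012).
\bibitem[GM]{GM} F. Q. Gouv\^ea and B. Mazur, \emph{On the density of modular representations}, in Computational perspectives on number theory, Amer. Math. Soc., 1998.
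\bibitem[Han]{Han} D. Hansen, \emph{Universal eigenvarieties, trianguline Galois representations, and $p$-adic Langlands functoriality}, with an appendix by J. Newton, J. reine angew. Math. 730 (2017).
\bibitem[JS]{JS} H. Jacquet and J. A. Shalika, \emph{On Euler products and the classification of automorphic forms II}, Amer. J. Math. 103 (1981).
\bibitem[Lab]{Lab} J.-P. Labesse, \emph{Changement de base CM et s\'eries discr\`etes}, in On the stabilization of the trace formula, International Press, 2011.
\bibitem[LS]{LS} J.-S. Li and J. Schwermer, \emph{On the Eisenstein cohomology of arithmetic groups}, Duke Math. J. 123 (2004).
\bibitem[OAI]{OAI} OpenAI, \emph{Modularity of elliptic curves over imaginary quadratic fields}, preprint, 2026, \texttt{github.com/openai/math}.
\bibitem[Tho16]{Tho16} J. A. Thorne, \emph{Automorphy of some residually dihedral Galois representations}, Math. Ann. 364 (2016).
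\bibitem[Tho26]{Tho26} J. A. Thorne, \emph{Towards the Fontaine--Mazur conjecture for $\GL_2$}, arXiv:2608.07186.
\bibitem[Urb]{Urb} E. Urban, \emph{Eigenvarieties for reductive groups}, Ann. of Math. 174 (2011).
\bibitem[Xia]{Xia} Z. Xiang, \emph{Twisted eigenvarieties and self-dual representations}, arXiv:1704.00569.
\end{thebibliography}

\end{document}
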